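\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\md}{\mathrm{dim}}

\title{Approximating the majority dimension of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The majority dimension of an oriented graph is the least number of linear orders whose pairwise majority relation is that graph. Computing it was recently shown to be NP-hard. We prove that, unless P~$=$~NP, it cannot be approximated within any constant factor, even for tournaments. The gap is exponential: for every $j\ge 6$ it is NP-hard to distinguish tournaments of dimension at most $4j+1$ from tournaments of dimension at least $2^{j-1}$. Combined with a recently announced theorem on $3$-colourable graphs, our reduction also separates dimension $7$ from every constant.

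On the positive side, given an $n$-vertex tournament of dimension $k$, we find $O(k^2\log^3 n)$ orders inducing it in polynomial time. We also show that there are tournaments of arbitrarily large dimension whose predictability exceeds any given number below $3/5$. This answers a question of Shepardson and Tovey negatively for every odd number of voters from seven on.

\medskip
\noindent{\bf Keywords:} majority dimension, tournament, orientation completion, auxiliary graph, line digraph, predictability, hardness of approximation.
\end{abstract}

\section{Introduction}

A list of linear orders of a set, called voters, {\bf induces} the oriented graph in which $(x,y)$ is an arc when more than half of the voters place $x$ before $y$. McGarvey \cite{mcgarvey} showed that every oriented graph arises in this way. The least number of voters that induce $D$ is the {\bf majority dimension} of $D$. Its maximum over oriented graphs on $n$ vertices is $\Theta(n/\log n)$, cf.\ \cite{erdosmoser,stearns}.

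One voter induces a transitive tournament. Two voters induce a partial order of dimension at most two, and such orders can be recognized in polynomial time, cf.\ \cite{bachmeier}. Bachmeier et al.\ \cite{bachmeier} left the recognition problem open for every fixed number $k\ge3$ of voters, and Brandt and Frank \cite{brandtfrank} have just proved that it is NP-complete. The dimension of a tournament is odd, so their theorem for $k=3$ also excludes approximation within a factor smaller than $5/3$. To our knowledge no stronger bound was known. In particular, it was open whether the dimension can be approximated within a constant factor.

For the dimension of partial orders the corresponding questions are answered by reductions from graph colouring \cite{chalermsook,yannakakis}. Those arguments do not carry over, because voters can cancel one another. For instance, two voters suffice to produce any forest of in-stars and out-stars while leaving all other pairs tied. Hence any oriented graph whose underlying graph is a union of boundedly many forests has bounded majority dimension.

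In this paper we prove that no constant factor approximation exists unless P~$=$~NP. For each $j\ge6$ we show that it is NP-hard to tell tournaments of dimension at most $4j+1$ from those of dimension at least $2^{j-1}$ (Theorem \ref{main}). The only hardness result used is a published theorem of Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y \cite{kowz}. If we use the recent preprint \cite{openai} instead, the two bounds become $7$ and an arbitrary constant (Theorem \ref{seven}). These results remain true when the exact vote counts are prescribed. In the other direction, we approximate the dimension of a tournament within $O(n^{1/2}\log^{3/2}n)$ (Corollary \ref{ratio}). This contrasts with the dimension of partial orders, which cannot be approximated within $n^{1-\varepsilon}$ unless NP~$=$~ZPP \cite{chalermsook}.

Our construction has parallels in the work of Bang-Jensen, Huang and Zhu \cite{bhz} on orientation completion. They treat a representation problem as a problem of orienting edges. Following Hell and Huang \cite{hellhuang}, they encode orientations as colourings of an auxiliary graph whose vertices are the ordered pairs of adjacent vertices. Their hardness proof builds an oriented graph and then completes it to a tournament. Our instance is an auxiliary oriented graph on ordered pairs, completed to a tournament. The main step is to read each voter as an orientation of the underlying edges, and then to turn these orientations into a colouring.

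The auxiliary graph we use is a line digraph. The logarithmic relation between the chromatic numbers of a digraph and of its line digraph is due to Harner and Entringer \cite{harner}. The orientations we extract are an approximate form of the orientation coverings of Esperet, Gimbel and King \cite{egk}, who showed that $\Theta(\log\log\chi(G))$ orientations are needed to cover a graph $G$. A Ramsey-type argument familiar from Boolean dimension \cite{nesetrilpudlak} would give us only a triple logarithm, which is too weak to be combined with \cite{kowz}. The new ingredient is Lemma \ref{labels}, which recovers the double logarithm for arbitrary voters.

The same tournaments settle a second question. Shepardson and Tovey \cite{shepardson} asked whether a tournament is induced by $k$ voters, $k$ odd, whenever some electorate of any size supports each of its arcs with a fraction at least $(k+1)/(2k)$ of the votes. Chindelevitch and Harutyunyan \cite{ch} recently found counterexamples for $k=3$ and $k=5$. We give counterexamples for all odd $k\ge7$ (Theorem \ref{predict}).

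Section \ref{terms} fixes the terminology and states the results that we quote. Section \ref{hard} contains the hardness proofs, and Section \ref{poly} the approximation algorithm. In Section \ref{remarks} we treat prescribed vote counts and the question of Shepardson and Tovey, and we list some open problems.

\section{Terminology and preliminary results}\label{terms}

Graphs are finite and simple. An {\bf oriented graph} has no loops and at most one arc between any two vertices. We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. As in \cite{bhz}, $D^c$ is the partially oriented complete graph obtained from an oriented graph $D$ by joining non-adjacent vertices with edges. A {\bf completion} of $D^c$ is a tournament obtained by orienting these edges.

A {\bf profile} on a set $X$ is a list of linear orders of $X$, its {\bf voters}. The {\bf margin} $\mu(x,y)$ is the number of voters placing $x$ before $y$ minus the number placing $y$ before $x$. The profile {\bf induces} the oriented graph whose arcs are the pairs $(x,y)$ with $\mu(x,y)>0$. It induces this graph {\bf with margin $r$} if every arc has margin exactly $r$. We denote the majority dimension of $D$ by $\md(D)$. For fixed integers $k\le K$ we study the following promise problem.

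\medskip
\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
{\bf $(k,K)$-Majority Dimension.}\\[1mm]
{\bf Instance:} An oriented graph $D$ with $\md(D)\le k$ or $\md(D)>K$.\\
{\bf Question:} Is $\md(D)\le k$?
\end{minipage}}
\end{center}
\medskip

An oriented graph is {\bf bilevel} if its vertex set can be partitioned into possibly empty sets $A_1,B_1,\dots,A_r,B_r$ so that its arc set is $\bigcup_s A_s\times B_s$. The following observation goes back to Erd\H{o}s and Moser \cite{erdosmoser}.

\begin{proposition}\label{bilevel}
Every bilevel oriented graph is induced with margin $2$ by two voters.
\end{proposition}

\pf Order each part arbitrarily, and let a bar denote the reverse order. Take the voters $A_1B_1\cdots A_rB_r$ and $\bar A_r\bar B_r\cdots\bar A_1\bar B_1$. They agree on the pairs in each $A_s\times B_s$ and disagree on all other pairs. \qed

We quote three results.

\begin{theorem}[\cite{kowz}]\label{colouring}
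For every $m\ge4$ it is NP-hard to distinguish graphs $G$ with $\chi(G)\le m$ from graphs with $\chi(G)\ge\binom{m}{\lfloor m/2\rfloor}$.
\end{theorem}

The next theorem comes from a preprint. We use it only in Theorem \ref{seven} and in the last sentence of Corollary \ref{weighted}.

\begin{theorem}[\cite{openai}]\label{three}
For every $\delta$ with $0<\delta<1/3$ it is NP-hard to distinguish $3$-colourable graphs from graphs in which every independent set contains less than a fraction $\delta$ of the vertices.
\end{theorem}

For an $n\times n$ matrix $W$ put $\|W\|=\max x^{T}Wy$, where $x,y$ range over $\{-1,1\}^n$. The maximum over $x,y\in[-1,1]^n$ is the same.

\begin{theorem}[\cite{alonnaor}]\label{cutnorm}
There are a rational constant $0<\rho\le1$ and a deterministic polynomial time algorithm which, given a rational matrix $W$, finds $x,y\in\{-1,1\}^n$ with $x^TWy\ge\rho\|W\|$.
\end{theorem}

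\section{Hardness results on the majority dimension}\label{hard}

Let $G$ be a graph with at least one edge and let $N$ be a positive integer. Fix a linear order of $V(G)$ and direct every edge from its smaller to its larger end. Two arcs $e=(u,v)$ and $f=(v,w)$ are called {\bf consecutive}, in this order, with {\bf middle vertex} $v$.

We give each vertex $v$ the $N$ copies $(v,1),\dots,(v,N)$. For an arc $e=(u,v)$ let
\[
X_e=\{(e,a,b): a,b\in[N]\},\qquad\text{and let}\qquad X=\bigcup_e X_e .
\]
We regard $(e,a,b)$ as the ordered pair with {\bf tail} $(u,a)$ and {\bf head} $(v,b)$. The {\bf auxiliary graph} $D_N(G)$ has vertex set $X$, and $(x,y)$ is an arc when the head of $x$ is the tail of $y$. So its arcs are the pairs $((e,a,b),(f,b,c))$ with $e,f$ consecutive.

Let $\pi$ be a linear order of $X$ which lists the sets $X_{(u,v)}$ by decreasing $u$, with ties broken arbitrarily. If $e,f$ are consecutive, then $X_f$ precedes $X_e$ in $\pi$. In particular $\pi$ opposes every arc of $D_N(G)$. Let $T_N(G)$ be the completion of $D_N(G)^c$ in which every edge is oriented from its earlier to its later end in $\pi$. For fixed $N$, both $D_N(G)$ and $T_N(G)$ can be constructed in polynomial time.

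We first show how a colouring of $G$ gives a small profile.

\begin{lemma}\label{upper}
The following statements hold for every $N$.
\begin{enumerate}
\item If $I$ is an independent set of $G$, then the arcs of $D_N(G)$ arising from consecutive pairs with middle vertex in $I$ form a bilevel graph on $X$.
\item If $\chi(G)\le3$, then $6$ voters induce $D_N(G)$ with margin $2$.
\item If $j\ge1$ and $\chi(G)\le2^{2^{j-1}}$, then $4j$ voters induce $D_N(G)$ with margin $2$.
\item If $k$ voters induce $D_N(G)$ with margin $2$, then $k+1$ voters induce $T_N(G)$ with margin $1$.
\end{enumerate}
\end{lemma}

\pf For each copy $z$ of a vertex of $I$, let $A_z$ be the set of elements of $X$ with head $z$ and $B_z$ the set of those with tail $z$. These sets are pairwise disjoint since $I$ is independent. This proves 1. Statement 2 follows by applying 1 and Proposition \ref{bilevel} to the three colour classes.

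For 3 we use the colour reduction of Cole and Vishkin \cite{colevishkin}. Colour $G$ properly with binary strings of length $2^{j-1}$. For $e=(u,v)$ let $\psi(e)$ consist of the first position at which the strings of $u$ and $v$ differ, together with the bit of $v$ at that position. If consecutive arcs $(u,v),(v,w)$ have the same position, then they have different bits. So consecutive arcs receive different values. There are $2^j$ possible values, which we write as binary strings of length $j$. Put $\psi(x)=\psi(e)$ for $x\in X_e$.

For $s\in[j]$ and $\beta\in\{0,1\}$, let $F_{s,\beta}$ be the set of arcs $(x,y)$ of $D_N(G)$ such that $\psi(x)$ and $\psi(y)$ first differ at position $s$, and $\psi(x)$ has the bit $\beta$ there. These $2j$ sets partition the arcs. For a copy $z$ of a vertex of $G$ and a string $\sigma$ of length $s-1$, put
\begin{align*}
A_{z,\sigma}&=\{x: x\text{ has head }z,\ \psi(x)\text{ begins with }\sigma\text{ followed by }\beta\},\\
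B_{z,\sigma}&=\{y: y\text{ has tail }z,\ \psi(y)\text{ begins with }\sigma\text{ followed by }1-\beta\}.
\end{align*}
These sets partition $X$, and $F_{s,\beta}=\bigcup A_{z,\sigma}\times B_{z,\sigma}$. So each $F_{s,\beta}$ is bilevel, and Proposition \ref{bilevel} gives 3.

For 4, add the voter $\pi$. Each arc of $D_N(G)$ then has margin $2-1=1$, and every other pair is decided by $\pi$ with margin $1$. \qed

We now turn to the converse. A profile on $X$ is {\bf separating} if, for all consecutive $e,f$ and all $a,b,b',c\in[N]$,
\[
\mu\bigl((e,a,b),(f,b',c)\bigr)>0\quad\text{if and only if}\quad b=b'.
\]
A profile inducing $D_N(G)$ is separating. So is a profile inducing $T_N(G)$, because $X_f$ precedes $X_e$ in $\pi$.

Each voter in Lemma \ref{upper} groups an element of $X$ either with those sharing its head or with those sharing its tail. We can view this as an orientation of the corresponding edge. The next proof shows that an arbitrary voter can do both for only a few elements. The label $h(x)$ will be the set of voters that orient $x$ towards its head.

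\begin{lemma}\label{labels}
For every positive integer $K$ and every $\delta>0$ there is an integer $N$ with the following property. For every graph $G$ and every separating profile on $X$ with at most $K$ voters, there is a map $h:X\to2^{[K]}$ such that, for all consecutive arcs $e,f$,
\begin{equation}\label{collision}
\Pr\bigl[h(e,a,b)=h(f,b,c)\bigr]\le\delta ,
\end{equation}
where $a,b,c$ are chosen independently and uniformly from $[N]$.
\end{lemma}

\pf Put $\eta=\delta/(6K)$ and $M=\lceil 3K/(\eta^2\delta)\rceil$. Let $N$ be a multiple of $M$ with $N\ge3\cdot2^KM^{2K}/\delta$. Number the voters by distinct elements of $[K]$.

For each voter $i$ and each arc $e$ of $G$, list $X_e$ in the order of voter $i$ and cut the list into $M$ consecutive pieces of size $N^2/M$. We call these pieces {\bf $i$-segments}. An element $x\in X_e$ is {\bf head-heavy} for $i$ if its $i$-segment contains at least $\eta N$ elements with the same head as $x$. We define {\bf tail-heavy} in the same way. Let
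\[
h(x)=\{i: x\text{ is head-heavy for }i\}.
\]

In one segment, at most $N/(\eta M)$ heads occur $\eta N$ times or more, and the same holds for tails. An element of $X_e$ is determined by its head and tail. Hence a segment contains at most $N^2/(\eta M)^2$ elements that are both head-heavy and tail-heavy. Summing over the $M$ segments, we obtain:
\begin{quote}
$(*)$\quad For each $i$ and $e$, at most a fraction $1/(\eta^2M)$ of $X_e$ is both head-heavy and tail-heavy for $i$.
\end{quote}

An $i$-segment {\bf encloses} an element $x$ if voter $i$ places $x$ strictly between two elements of that segment. Clearly at most one $i$-segment of a given $X_f$ encloses $x$.

Fix consecutive arcs $e,f$. For a triple $(a,b,c)$ write $x=(e,a,b)$ and $y=(f,b,c)$. The triple is {\bf exceptional} if one of the following holds for some voter $i$:
\begin{enumerate}
\item[(E1)] $y$ is both head-heavy and tail-heavy for $i$;
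\item[(E2)] the $i$-segment of $y$ encloses $x$, and $y$ is not tail-heavy for $i$;
\item[(E3)] the $i$-segment of $x$ encloses $y$, and $x$ is not head-heavy for $i$.
\end{enumerate}
By $(*)$, (E1) has probability at most $K/(\eta^2M)\le\delta/3$.

For (E2), fix $i$, $a$ and $b$. This fixes $x$, and so it fixes the $i$-segment of $X_f$ that encloses $x$, if there is one. All the elements $(f,b,c)$, $c\in[N]$, have the same tail. If at least $\eta N$ of them lie in that segment, then those that do are tail-heavy. Otherwise fewer than $\eta N$ of them lie there. In both cases (E2) holds for $i$ with fewer than $\eta N$ values of $c$. So (E2) has probability at most $K\eta=\delta/6$. The same argument with $i$, $b$ and $c$ fixed gives the same bound for (E3). Therefore a triple is exceptional with probability at most $2\delta/3$.

Call a triple {\bf bad} if it is not exceptional and $h(x)=h(y)$. It remains to show that a triple is bad with probability at most $\delta/3$. The {\bf signature} of a bad triple consists of the set $h(x)$ and, for every voter $i$, the $i$-segments of $x$ and of $y$. There are at most $2^KM^{2K}$ signatures.

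We claim that two bad triples $(a,b,c)$ and $(a,b',c)$ with $b\ne b'$ have different signatures. Suppose not. Let $x,y$ belong to the first triple and $x',y'$ to the second. All four elements have the same label $S$ under $h$. As the profile is separating,
\[
\mu(x,y)+\mu(x',y')-\mu(x,y')-\mu(x',y)>0 .
\]
Let $i$ be a voter whose contribution to this sum is positive.

If voter $i$ placed neither $x$ nor $x'$ between $y$ and $y'$, then its contributions to $\mu(x,y)$ and $\mu(x,y')$ would be equal, and so would those to $\mu(x',y')$ and $\mu(x',y)$. Its total contribution would be zero. So one of $x,x'$, say $x$, lies between $y$ and $y'$. These two elements are in the same $i$-segment, so the $i$-segment of $y$ encloses $x$. Since (E2) fails, $y$ is tail-heavy for $i$. Since (E1) fails, $y$ is not head-heavy for $i$. Thus $i\notin S$.

For the same reason, voter $i$ places one of $y,y'$ between $x$ and $x'$. That element is enclosed by the common $i$-segment of $x$ and $x'$. Since (E3) fails for its triple, one of $x,x'$ is head-heavy for $i$. Thus $i\in S$, a contradiction. This proves the claim.

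Hence for each pair $a,c$ there are at most $2^KM^{2K}\le\delta N/3$ values of $b$ giving a bad triple, and (\ref{collision}) follows. \qed

The degrees of $G$ are not bounded, so we cannot simply discard the copies of a vertex at which some pair $e,f$ misbehaves. We use the minimax theorem instead.

\begin{lemma}\label{rounding}
Let $L=2^K$ and $\delta=1/(L\cdot16^{L+2})$. If a map $h:X\to2^{[K]}$ satisfies (\ref{collision}) for all consecutive arcs $e,f$, then $\chi(G)\le2^L$.
\end{lemma}

\pf Let $\Omega=[N]\times2^{[K]}$. For real functions $p,q$ on $\Omega$ put
\[
\langle p,q\rangle=\frac1N\sum_{\omega\in\Omega}p(\omega)q(\omega).
\]
For each arc $e$ of $G$ define
\[
p_e(b,S)=\Pr_a[h(e,a,b)=S],\qquad q_e(a,S)=\Pr_b[h(e,a,b)=S].
\]
Then (\ref{collision}) says that $\langle p_e,q_f\rangle\le\delta$ whenever $e,f$ are consecutive.

Put $\theta=2\sqrt{L\delta}=2\cdot4^{-L-2}$. We claim that for each vertex $v$ there is a set $Y_v\subseteq\Omega$ such that
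\begin{equation}\label{split}
\langle p_e,1-\mathbf 1_{Y_v}\rangle\le\theta\quad\text{and}\quad\langle q_f,\mathbf 1_{Y_v}\rangle\le\theta
\end{equation}
for every arc $e$ entering $v$ and every arc $f$ leaving $v$.

If no arc enters $v$, take $Y_v=\emptyset$. Otherwise, if no arc leaves $v$, take $Y_v=\Omega$. In the remaining case, let $P$ be the convex hull of the $p_e$ with $e$ entering $v$, and $Q$ the convex hull of the $q_f$ with $f$ leaving $v$. By bilinearity, $\langle p,q\rangle\le\delta$ for all $(p,q)\in P\times Q$. For $z\in[0,1]^\Omega$ put
\[
\Phi(z;p,q)=\langle p,1-z\rangle+\langle q,z\rangle .
\]
This function is affine in $z$, and it is affine in the pair $(p,q)$. For fixed $(p,q)$, the Cauchy--Schwarz inequality gives
\[
\min_z\Phi(z;p,q)=\langle\min(p,q),1\rangle\le\langle\sqrt{pq},1\rangle\le\sqrt{\langle p,q\rangle\langle1,1\rangle}\le\sqrt{L\delta}.
\]
By the minimax theorem, a single $z$ satisfies $\Phi(z;p,q)\le\sqrt{L\delta}$ for all $(p,q)\in P\times Q$. Let $Y_v=\{\omega:z(\omega)\ge1/2\}$. Then $\mathbf 1_{Y_v}\le2z$ and $1-\mathbf 1_{Y_v}\le2(1-z)$. Both terms of $\Phi$ are non-negative, so (\ref{split}) follows.

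For $b\in[N]$ let $Y_v(b)=\{S:(b,S)\in Y_v\}$. This is one of the $2^L$ subsets of $2^{[K]}$. Let $\varphi(v)$ be a value of $Y_v(b)$ that occurs for the largest number of $b$. We show that $\varphi$ is a proper colouring of $G$.

Let $e=(u,v)$ be an arc, and choose $a,b\in[N]$ independently and uniformly. With probability at least $4^{-L}$ we have both $Y_u(a)=\varphi(u)$ and $Y_v(b)=\varphi(v)$. By (\ref{split}), each of the events $h(e,a,b)\notin Y_v(b)$ and $h(e,a,b)\in Y_u(a)$ has probability at most $\theta$. Since $2\theta<4^{-L}$, there are $a,b$ with $h(e,a,b)\in\varphi(v)\setminus\varphi(u)$. Hence $\varphi(u)\ne\varphi(v)$. \qed

Combining Lemmas \ref{labels} and \ref{rounding}, we obtain the following.

\begin{theorem}\label{lower}
For every $K$ there is an integer $N=N(K)$ such that every graph $G$ with $\chi(G)>2^{2^K}$ satisfies $\md(D_N(G))>K$ and $\md(T_N(G))>K$. \qed
\end{theorem}

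We can now prove our main result.

\begin{theorem}\label{main}
For every $j\ge6$ the following problems are NP-hard.
\begin{itemize}
\item $(4j,\,2^{j-1}-1)$-Majority Dimension for acyclic oriented graphs.
\item $(4j+1,\,2^{j-1}-1)$-Majority Dimension for tournaments.
\end{itemize}
\end{theorem}

\pf Put $m=2^{2^{j-1}}$, $K=2^{j-1}-1$ and $N=N(K)$. These are constants. We reduce from the problem of Theorem \ref{colouring}, mapping $G$ to $D_N(G)$ or to $T_N(G)$. The first of these is acyclic because $\pi$ opposes all its arcs.

If $\chi(G)\le m$, then $\md(D_N(G))\le4j$ and $\md(T_N(G))\le4j+1$ by Lemma \ref{upper}. If instead
\[
\chi(G)\ge\binom{m}{m/2}>2^{m/2}=2^{2^K},
\]
then both dimensions exceed $K$ by Theorem \ref{lower}. \qed

The ratio $2^{j-1}/(4j+1)$ is unbounded, so we have the following.

\begin{corollary}
Unless P~$=$~NP, no polynomial time algorithm approximates the majority dimension of tournaments within a constant factor. \qed
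\end{corollary}

With Theorem \ref{three} as the source of hardness, the smaller dimension can be fixed.

\begin{theorem}\label{seven}
For every $K\ge7$, $(6,K)$-Majority Dimension is NP-hard for acyclic oriented graphs and $(7,K)$-Majority Dimension is NP-hard for tournaments.
\end{theorem}

\pf By Theorem \ref{three} with $\delta=2^{-2^K}$, it is NP-hard to distinguish $\chi(G)\le3$ from $\chi(G)>2^{2^K}$. Apply Lemma \ref{upper} and Theorem \ref{lower} with $N=N(K)$. \qed

\section{A polynomial time approximation}\label{poly}

In Theorem \ref{main} the size of the tournament is unrestricted while the numbers of voters are constants. If the number of voters may depend mildly on the size, then a quadratic loss in $k$ is enough. The proof combines two known tools: the relation between orderings and the cut norm found by Charikar, Makarychev and Makarychev \cite{cmm}, and boosting by multiplicative weights \cite{freundschapire}.

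Let $T=(V,A)$ be a tournament on $n\ge2$ vertices and put $\ell=\lceil\log n\rceil$. For disjoint sets $B,C\subseteq V$ and $a\in A$, let $s_{B,C}(a)$ be $1$ if $a$ goes from $B$ to $C$, $-1$ if it goes from $C$ to $B$, and $0$ otherwise. By Proposition \ref{bilevel}, two voters give each arc $a$ the margin $2s_{B,C}(a)$.

\begin{lemma}\label{weak}
Given $T$ and positive rational weights $w_a$, $a\in A$, we can find in polynomial time disjoint sets $B,C$ such that
\[
\sum_{a\in A}w_a\,s_{B,C}(a)\ge\frac{\rho}{12\,\ell\,\md(T)}\sum_{a\in A}w_a .
\]
\end{lemma}

\pf Let $W$ be the skew-symmetric matrix with $W(u,v)=w_a$ for each arc $a=(u,v)$. Write $W(B,C)$ for the sum of its entries over $B\times C$. This is the left side of the required inequality.

Consider a profile of $k=\md(T)$ voters inducing $T$. Every arc has margin at least $1$, so one voter $\prec$ satisfies
\[
\sum_{u\prec v}W(u,v)\ge\frac1k\sum_aw_a.
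\]
Number the vertices in this order by binary strings of length $\ell$, and group the pairs $u\prec v$ by the first position at which their strings differ. Each of the $\ell$ groups has the form $\bigcup_rB_r\times C_r$, where the sets $B_r,C_r$ are pairwise disjoint. With independent random signs $\varepsilon_r$, the vectors $x=\sum_r\varepsilon_r\mathbf 1_{B_r}$ and $y=\sum_r\varepsilon_r\mathbf 1_{C_r}$ satisfy
\[
\sum_rW(B_r,C_r)=\mathbb E\,[x^TWy]\le\|W\| .
\]
Hence $\|W\|\ge\sum_aw_a/(k\ell)$.

Now use Theorem \ref{cutnorm} to find sign vectors $x,y$ with $x^TWy\ge\rho\|W\|$. Split $V$ into four classes according to $(x_v,y_v)$. By skew-symmetry, $x^TWy$ is the sum of $W(u,v)(x_uy_v-x_vy_u)$ over unordered pairs. The coefficient $x_uy_v-x_vy_u$ depends only on the classes of $u$ and $v$. It vanishes inside a class and has absolute value at most $2$. There are six pairs of classes, so two classes $B,C$, in a suitable order, satisfy $W(B,C)\ge x^TWy/12$. \qed

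\begin{theorem}\label{algorithm}
There is a polynomial time algorithm which, given a tournament $T$ on $n$ vertices, finds a profile of $O(\md(T)^2\log^3n)$ voters that induces $T$.
\end{theorem}

\pf For a trial value $k$, put $\gamma=\rho/(12k\ell)$ and $R=\lceil8\ell/\gamma^2\rceil$. Start with all weights equal to $1$ and perform $R$ rounds. In round $t$, obtain $B,C$ from Lemma \ref{weak} and put $s_t=s_{B,C}$. Add the two voters corresponding to $B,C$, and multiply each $w_a$ by $1-\gamma s_t(a)/2$.

Suppose that $k\ge\md(T)$. Then every round multiplies the total weight by at most $1-\gamma^2/2$. We also have $1-z\ge e^{-z-z^2}$ for $|z|\le1/2$. So at the end each arc $a$ satisfies
\[
\exp\Bigl(-\frac\gamma2\sum_ts_t(a)-\frac{R\gamma^2}4\Bigr)\le w_a\le n^2\exp\Bigl(-\frac{R\gamma^2}2\Bigr).
\]
Since $R\gamma^2/4\ge2\ell>2\ln n$, it follows that $\sum_ts_t(a)>0$. Thus the $2R$ voters induce $T$.

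We try $k=1,2,\dots$ and stop at the first value for which the resulting profile induces $T$. This value is at most $\md(T)$. Moreover $\md(T)\le2n$, since $T$ is a union of $n$ out-stars and each of them is bilevel. So the number of rounds and the lengths of the weights are polynomial in $n$. \qed

Returning the smaller of this profile and the profile of $2n$ voters, we get the following.

\begin{corollary}\label{ratio}
The majority dimension of an $n$-vertex tournament can be approximated in polynomial time within a factor $O(n^{1/2}\log^{3/2}n)$. \qed
\end{corollary}

\section{Remarks and open problems}\label{remarks}

Bachmeier et al.\ \cite{bachmeier} also define the majority dimension of a weighted digraph, where the profile must produce a prescribed margin on every pair. The margins in Lemma \ref{upper} do not depend on the colouring, while Theorem \ref{lower} excludes profiles with any margins. So our results apply to this version too.

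\begin{corollary}\label{weighted}
Unless P~$=$~NP, the majority dimension of weighted digraphs cannot be approximated within a constant factor. For every fixed $k\ge24$ it is NP-complete to decide whether prescribed margins are produced by some profile of $k$ voters. By Theorem \ref{three}, the same holds for every $k\ge6$.
\end{corollary}

\pf Prescribe margin $2$ on the arcs of $D_N(G)$ and $0$ elsewhere, or margin $1$ on the arcs of $T_N(G)$. The proof of Theorem \ref{main} then gives the first statement.

The decision problem is clearly in NP. For $k\ge24$ take $j=\lfloor k/4\rfloor$, so that $k<2^{j-1}$. Use $D_N(G)$ if $k$ is even and $T_N(G)$ if $k$ is odd. The profile from Lemma \ref{upper} can be enlarged to exactly $k$ voters by adding pairs of opposite orders. The last statement follows in the same way from the proof of Theorem \ref{seven}. \qed

The {\bf predictability} of a tournament is the largest $\alpha$ for which some random linear order agrees with each arc with probability at least $\alpha$, cf.\ \cite{shepardson}. If $k$ is odd and $k$ voters induce $T$, then $T$ has predictability at least $(k+1)/(2k)$. The question of Shepardson and Tovey is whether the converse holds. For $k\ge7$ we have $(k+1)/(2k)\le4/7<3/5$, so the next theorem refutes the converse for all these $k$, even with strict inequality.

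\begin{theorem}\label{predict}
For every $\alpha<3/5$ and every $K$ there is a tournament with predictability greater than $\alpha$ and majority dimension greater than $K$.
\end{theorem}

\pf Let $t\ge3$ be odd, and let $G$ be the shift graph whose vertices are the increasing $t$-tuples from $[n]$, with $(v_1,\dots,v_t)$ adjacent to $(v_2,\dots,v_{t+1})$. By Ramsey's theorem, $\chi(G)>2^{2^K}$ when $n$ is large. So $T=T_N(G)$ with $N=N(K)$ has dimension greater than $K$.

Take a uniformly random ordering of $[n]$. Let $I$ be the set of tuples in which the entry that comes earliest in this ordering has an even position. Each tuple belongs to $I$ with probability $p=(t-1)/(2t)$. Suppose that both $(v_1,\dots,v_t)$ and $(v_2,\dots,v_{t+1})$ belong to $I$. The positions $1$ and $t$ are odd, so in both tuples the earliest entry is the earliest of $v_2,\dots,v_t$. But its positions in the two tuples differ by one, a contradiction. Hence $I$ is independent.

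Put $\beta=p/(2+p)$. With probability $\beta$ choose the order $\pi$. Otherwise choose $I$ as above, and then choose uniformly one of the two voters given by Lemma \ref{upper}(1) and Proposition \ref{bilevel}. For an arc of $D_N(G)$, the probability of agreement minus the probability of disagreement is $(1-\beta)p-\beta=\beta$. For every other arc of $T$ this difference is also $\beta$. So the predictability of $T$ is at least
\[
\frac{1+\beta}2=\frac{3t-1}{5t-1},
\]
which exceeds $\alpha$ when $t$ is large. \qed

A tournament with a directed triangle has predictability at most $2/3$, so only a short range is left.

\begin{problem}
Are there tournaments with predictability $2/3$ and arbitrarily large majority dimension?
\end{problem}

Our construction spends two voters on each of three colour classes, and we do not know whether fewer voters suffice for a gap as in Theorem \ref{seven}.

\begin{problem}
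Is $(3,K)$-Majority Dimension NP-hard for every $K\ge3$? If not, what is the answer for $(4,K)$ and $(5,K)$?
\end{problem}

Finally, a wide range remains between the constant factors excluded in Section \ref{hard} and the factor achieved in Corollary \ref{ratio}.

\begin{problem}
Can the majority dimension of tournaments be approximated in polynomial time within a polylogarithmic factor?
\end{problem}

\end{document}
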